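\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\IndCoh}{\mathrm{IndCoh}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Bas}{\mathrm{Bas}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\der}{\mathrm{der}}
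\newcommand{\op}{\mathrm{op}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\pD}{{}^{p}D}

\title{The amplitude of generalized coherent Springer sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertoloni Meli and Koshikawa decomposed the category of ind-coherent sheaves on the stack of $L$-parameters into pieces indexed by the Kottwitz set. They constructed compact generators of the pieces and showed that the cuspidal ones lie in degree $0$. We prove that all the generators of a basic piece are maximal Cohen--Macaulay sheaves in degree $0$. This holds for every quasi-split group, with no restriction on cuspidal support or ramification. For non-basic pieces the statement fails, and we give bounds on the amplitude that are attained after a large twist. We deduce that the natural functor from ind-coherent to quasi-coherent sheaves is exact for the spectral counterpart of the perverse $t$-structure.
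\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $G$ be a quasi-split reductive group over a $p$-adic field $F$, and let $\Par_G$ be its stack of $L$-parameters in characteristic $0$. The categorical local Langlands conjecture \cite{FS} identifies $D(\Bun_G)$ with $\IndCoh(\Par_G)$. The first category has two families of compact generators, $i_{b\sharp}\Pi$ and $i_{b!}\Pi$, where $b\in B(G)$ and $\Pi$ is a finitely generated projective representation of $G_b(F)$. One expects that
\begin{itemize}
\item for basic $b$, the corresponding complexes on $\Par_G$ are maximal Cohen--Macaulay sheaves (see \cite{Hel,Zhu20,BCHN} and \cite[\S 3.2]{Han} for conjectures of this kind), and
\item the passage from $\IndCoh$ to $\QCoh$ takes the perverse $t$-structure to the standard one (see \cite{Zou}, and \cite{FR} for the global analogue).
\end{itemize}
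Bertoloni Meli and Koshikawa \cite{BMK} constructed spectral counterparts of both families. The two expectations thereby become statements about $\Par_G$ alone, and we prove these statements.

Let $P\subset G$ be a parabolic subgroup with Levi quotient $M$. Let $\phi$ be an essentially discrete parameter of $M$, and $\rho$ an irreducible cuspidal representation of its centralizer $S_\phi$. In \cite[\S 12.3]{BMK} these data define a vector bundle $\wt{\mc V}_\rho$ on an irreducible component of $\Par_M$.

\begin{definition}
For the diagram $\Par_M\xleftarrow{\mathsf q}\Par_P\xrightarrow{\mathsf p}\Par_G$, the \emph{generalized coherent Springer sheaf} of \cite{BMK} is the complex
\[
\mc S(P,\rho)=\Eis_P\wt{\mc V}_\rho=\mathsf p_*\mathsf q^*\wt{\mc V}_\rho .
\]
It is \emph{dominant} or \emph{antidominant} if the central character of $\rho$ is so with respect to $P$. We write $e$ for the dimension of the support of $\mathsf q^*\wt{\mc V}_\rho$, and $d$ for the largest dimension of a fiber of $\mathsf p$ restricted to this support.
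\end{definition}

The central character of $\rho$ determines an element $b\in B(G)$, which is basic exactly when $\mc S(P,\rho)$ is both dominant and antidominant. The dominant complexes generate the pieces of one semiorthogonal decomposition of $\IndCoh(\Par_G)$, and the antidominant ones generate those of a second. By \cite[Theorem 1.1.6]{BMK}, the generators have endomorphism algebras in degree $0$, and they lie in degree $0$ themselves if $M=G$. Our first result removes the condition on $M$.

\begin{theorem}\label{thm:A}
Let $G$, $P$ and $\rho$ be arbitrary.
\begin{itemize}
\item If $b$ is basic, then $\mc S(P,\rho)$ is concentrated in degree $0$ and is a maximal Cohen--Macaulay sheaf (Corollary \ref{cor:MCM}).
\item If $\mc S(P,\rho)$ is antidominant, it lies in degrees $[-e,0]$. If it is dominant, it lies in degrees $[0,d]$ (Theorem \ref{thm:conn}, Proposition \ref{prop:sharp}).
\item Let $\delta$ be the sum of the roots in the unipotent radical of $\wh P$. Twisting $\rho$ by $\delta$ does not change $d$ or $e$, and for $k\gg0$ we have
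\[
\mc H^{-e}\mc S(P,\rho\otimes\delta^{-k})\neq0,\qquad \mc H^{d}\mc S(P,\rho\otimes\delta^{k})\neq0
\]
(Proposition \ref{prop:sharp}).
\end{itemize}
\end{theorem}

Both $d$ and $e$ are unbounded for the groups $\GL_n$ (Example \ref{ex:GL}). So the first statement does not extend to all $b$, in either family.

\begin{definition}
The \emph{perverse $t$-structure} on $\IndCoh(\Par_G)$ is the one whose connective part $\pD^{\le0}$ is generated under colimits and extensions by the antidominant $\mc S(P,\rho)$.
\end{definition}

It exists by \cite[Proposition 1.4.4.11]{Lur}. The definition mirrors the fact that the renormalized $i_{b!}\Pi$ generate the connective part of the perverse $t$-structure on $\Bun_G$ \cite[\S 1.2]{Han}. Let $\Psi\colon\IndCoh(\Par_G)\to\QCoh(\Par_G)$ be the natural functor and $\Xi$ its left adjoint.

\begin{theorem}\label{thm:B}
The perverse $t$-structure has the following properties (\S\ref{ss:exact}).
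\begin{itemize}
\item The functor $\Psi$ is $t$-exact from the perverse $t$-structure to the standard one.
\item A perfect complex is perverse if and only if it is concentrated in degree $0$. Vector bundles are projective objects of the perverse heart.
\item If $x\colon\Spec\Lambda\to\Par_G$ is a smooth point, where $\Lambda$ is the coefficient field, then the eigensheaf $\Xi x_*\Lambda$ is perverse.
\end{itemize}
\end{theorem}

The proofs use the results of \cite{BMK} listed in \S\ref{ss:recall}. They use no case of the categorical conjecture.

\subsection{Some perspectives}

\subsubsection{Earlier vanishing theorems}
Suppose that $G$ is split, $P$ is a Borel subgroup and $\phi$ is unramified. In this case Propp \cite{Pro} proved the concentration in degree $0$ and the one-sided bounds for twists, using the noncommutative Springer resolution. Ginzburg \cite{Gin} had treated a Lie algebra analogue at $q=1$ with Hodge modules.

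The closest result to ours is due to Zhu \cite[\S 5]{Zhu25}. For unramified groups and tame parameters, he considers the images of compact inductions from parahoric subgroups under his categorical equivalence. He proves that they are maximal Cohen--Macaulay for basic $b$ and satisfy one-sided bounds in general. He also notes that they need not be sheaves for non-basic $b$ \cite[Remark 5.15]{Zhu25}. Theorem \ref{thm:A} applies to the generators of \cite{BMK} for all cuspidal supports, and it includes ramified groups and wildly ramified parameters.

\subsubsection{Cuspidal vector bundles}
The cuspidal vector bundles of \cite[Theorem 1.1.7]{BMK} are characterized by inequalities on their weights. These inequalities turn out to imply square-integrability. As a by-product, the bundles have a uniform description: they consist of the locally bounded sections of cuspidal local systems (Corollary \ref{cor:bounded}).

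\subsubsection{What remains open}
For a given non-basic weight we bound the amplitude, but we compute its extreme degree only after a large twist. Also, \cite[\S 1.2.3]{BMK} predicts that the eigensheaves of all $A$-parameters are perverse. We do not treat a nontrivial Arthur $\mathrm{SL}_2$.

\subsection{Idea of the proofs}
The main point is that antidominant generalized coherent Springer sheaves are connective. By \cite{BMK} this is a question about a graded Lie algebra, and we answer it in three steps.
\begin{enumerate}
\item[(a)] A cuspidal vector bundle is a retract of a Koszul complex of logarithmic forms with values in a cuspidal local system. The maps come from an $L^2$ estimate modeled on the volume estimates of Benoist and Kobayashi \cite{BK}. It then suffices to prove $H^j(\Omega^i)=0$ for $j>i$, with logarithmic poles and coefficients, on a certain variety $Y_0$.
\item[(b)] The variety $Y_0$ is a component of the fixed locus of $\Gm$ on a resolution $Y$ of Lusztig's generalized Springer variety. The Koszul complex of Carrell and Lieberman \cite{CL} transfers the vanishing from $Y$ to $Y_0$.
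\item[(c)] On $Y$, semismallness and Hodge theory give vanishing for $i+j>\dim Y$, and a $2$-form exchanges $i$ with $\dim Y-i$.
\end{enumerate}
For smooth symplectic varieties, step (c) is an argument of Broer \cite{Bro} and Kaledin \cite{Kal}. Here the form degenerates along the boundary of $Y$, and we recover the symmetry from the cleanness of cuspidal local systems. Related symmetries for singular symplectic varieties appear in \cite{Tig,Xin}. Theorem \ref{thm:B} follows from Theorem \ref{thm:A} and a case of the spectral geometric lemma of \cite{GLC,HM,BMK}.

\subsection{Guide for the reader}
Part \ref{p:prelim} collects what we need from \cite{BMK} and from Hodge theory. Part \ref{p:Lie} carries out (c) in \S\ref{s:nilp}, and (a) and (b) in \S\ref{s:graded}; it does not involve $L$-parameters. Part \ref{p:Par} deduces the two main theorems.

\part{Preliminaries}\label{p:prelim}

\section{Notation}

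The coefficient field $\Lambda$ is algebraically closed of characteristic $0$. Functors are derived, including $\Hom$ and $\Gamma$, and connective means concentrated in degrees $\le0$. Coherent complexes, perfect complexes and vector bundles on $\Par_G$ are taken to have quasi-compact support. We write $\D$ for Grothendieck--Serre duality. For a smooth stack $\mc X$, the total space of the shifted tangent complex is $\T\mc X[-1]$.

Let $\Gamma_F$ be the Galois group of $F$ and $\wh T\subset\wh G$ the torus of a $\Gamma_F$-stable pinning. Parabolic and Levi subgroups of $G$ are semistandard. The \emph{weight} of a sheaf on $\Par_M$ is the character $\chi$ by which $Z(\wh M)^{\Gamma_F}$ acts on it. Such a $\chi$ determines a $\Gamma_F$-invariant rational character of $\wh M$, which we use in pairings. It is (strictly) $P$-dominant if it pairs nonnegatively (positively) with the coroots of the unipotent radical of $\wh P$. The right adjoint of $\Eis_P$ is $\CT_P=\mathsf q_*\mathsf p^!$.

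\subsection{Graded cuspidal data}\label{ss:data}
Let $I$ be a connected reductive group over $\Lambda$ with a maximal torus $T$ and a parabolic subgroup $Q=LU$, where $T\subset L$. Gothic letters denote Lie algebras. Fix a cocharacter $\iota$ of $T$ and an integer $n\ge1$. Let $H$ be the centralizer of $\iota$, let $V\subset\mf i$ be the weight $n$ space, and put $\V=V/H$. Intersecting with $Q$ and $L$ gives $\V_Q=V_Q/H_Q$ and $\V_L=V_L/H_L$. Put $Z=Z(L)^\circ$.

Let $O=H_Lv_0$ be the open orbit in $V_L$, and assume that the stabilizer $S$ of $v_0$ in $H_L$ has $S^\circ=Z$. Let $C\subset\mf l$ be the nilpotent orbit of $v_0$. Choose an $\mf{sl}_2$-triple $(v_0,h_0,v_0^-)$ in $\mf l$ with $h_0\in\mf h_L$. Then $2\,d\iota-nh_0$ lies in $\Lie S=\mf z$, so $S$ is the centralizer of the triple in $L$. It is therefore a Levi factor of $Z_L(v_0)$, and the finite group $S'=S\cap L_\der$ is the component group of $Z_{L_\der}(v_0)$.

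Let $E$ be a representation of $H_L$ on which $Z$ acts by a character $\chi$. It gives a vector bundle $\mc V_E=\mc O\otimes E$ on $\V_L$. Its restriction to $S$ gives an $L$-equivariant vector bundle on $C$, which agrees with $\mc V_E$ over $O$. This bundle underlies the $L_\der$-equivariant local system $\mc L$ attached to $E|_{S'}$. Write $a_+=\max(a,0)$.

\begin{definition}
These data form a \emph{graded cuspidal datum} if $\mc L$ is a direct sum of cuspidal local systems in the sense of \cite{Lus84} and
\begin{equation}\label{eq:ineq}
\mu(\nu)+\sum_{\alpha}\alpha(\nu)_+>\sum_{\beta}\beta(\nu)_+
\end{equation}
for all weights $\mu$ of $E$ and all nonzero $\nu\in X_*(T\cap L_\der)_{\mathbb R}$. Here $\alpha$ runs over the weights of $V_L$ and $\beta$ over the roots of $H_L$.

The datum is \emph{antidominant} if there are $N\ge1$ and a character $\theta$ of $L$ such that $\theta|_Z=\chi^N$ and the line bundle $I\times^Q\theta$ on $I/Q$ is globally generated.
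\end{definition}

As $Z$ acts trivially on $V_L$, there is a closed immersion $\mf z\times\V_L\to\T\V_L[-1]$. We let $\mc C_E$ be the direct image of $\mc O_{\mf z}\boxtimes\mc V_E$. We write $\Eis_Q$ for $*$-pullback followed by direct image along
\[
\T\V_L[-1]\leftarrow\T\V_Q[-1]\to\T\V[-1].
\]

\subsection{Recollections on the stack of \texorpdfstring{$L$}{L}-parameters}\label{ss:recall}
All references in this list are to \cite{BMK}.

\begin{enumerate}
\item[(R1)] For a $\Gamma_F$-stable closed subgroup $R\subset\wh G$, the stack $\Par_R$ of $R$-valued parameters is a disjoint union of quotients of derived affine schemes by $R$. It is quasi-smooth of virtual dimension $0$, with dualizing complex $\mc O$. The stack $\Par_G$ is classical, and its closed points are the semisimple parameters. The map $\mathsf p$ is proper and schematic, and $\mathsf q$ is quasi-smooth. Eisenstein series are transitive and commute with $\D$ (Proposition 7.2.10, \S 8.2).

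\item[(R2)] A semisimple parameter $\lambda$ has a Vogan stack $\V_\lambda=V_\lambda/H_\lambda\subset\Par_G$. Its inverse image in $\Par_P$ is topologically a finite disjoint union of Vogan stacks $\V_{\lambda_P}$. The completion of $\Par_M\leftarrow\Par_P\to\Par_G$ along $\V_{\lambda_M}\leftarrow\V_{\lambda_P}\to\V_\lambda$ is the completion of
\[
\T\V_{\lambda_M}[-1]\leftarrow\T\V_{\lambda_P}[-1]\to\T\V_\lambda[-1]
\]
along the zero sections (Proposition 7.3.9, \S\S 8.3--8.4).

\item[(R3)] Let $\lambda_0$ be the semisimplification of $\phi$, and put $Z_M=Z(\wh M)^{\Gamma_F,\circ}$. There is a unique cuspidal vector bundle $\mc V_\rho$ on $\V_{\lambda_0}$ extending $\rho$. The sheaf $\wt{\mc V}_\rho$ is the direct image of $\mc O\boxtimes\mc V_\rho$ under the finite map $Z_M\times\V_{\lambda_0}\to\Par_M$, and $\D\wt{\mc V}_\rho\cong\wt{\mc V}_{\rho^\vee}$. Under (R2), its completion along any $\V_{\lambda_M}$ is that of a finite sum of sheaves $\mc O_{\Lie Z_M}\boxtimes\mc V_{\rho'}$, with $\mc V_{\rho'}$ cuspidal of the same weight (Theorem 12.1.5, \S 12.3).

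\item[(R4)] Let $\mc V_{\rho'}$ be a cuspidal vector bundle on $\V_{\lambda_M}$, and conjugate $\lambda_P$ into $\wh M$. Replacing $H_{\lambda_M},H_{\lambda_P},H_\lambda$ by their identity components turns $\V_{\lambda_M}\leftarrow\V_{\lambda_P}\to\V_\lambda$ and $\mc V_{\rho'}$ into $\V_L\leftarrow\V_Q\to\V$ and $\mc V_E$ for a graded cuspidal datum. Here $I\subset\wh G$, $Q=I\cap\wh P$, $L=I\cap\wh M$ and $Z=Z_M$ (Lemma 7.1.16, Proposition 13.2.1, Theorem 1.1.7). The inequalities \eqref{eq:ineq} say that the weights of $E$ are interior to the polytope of that theorem; see \S 15.1.

\item[(R5)] An element $b\in B(G)$ determines $P_b\supset M_b$ and a strictly $P_b$-dominant weight $\chi_b$. Let $\Bas_b$ be the category of basic sheaves of weight $\chi_b$ on $\Par_{M_b}$. Every coherent complex on $\Par_G$ has a finite filtration with graded pieces $\Eis_{P_b^\op}\mc G_b$, at most one for each $b$, where $\mc G_b\in\Bas_b$ is coherent. For $b\ne b'$ we have $\Hom(\Eis_{P_b}\Bas_b,\Eis_{P_{b'}^\op}\Bas_{b'})=0$ (Theorem 18.3.4, Lemma 18.2.6).

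\item[(R6)] The category $\Bas_b$ is compactly generated by the generalized coherent Springer sheaves of $M_b$ that have weight $\chi_b$ and are both dominant and antidominant. The $\Hom$ complexes between them lie in degree $0$ (Corollaries 18.2.7 and 17.3.2).

\item[(R7)] Let $\mc G$ be basic of weight $\chi$ on $\Par_M$, and let $P'\subset M$ be the parabolic subgroup defined by a $\Gamma_F$-invariant cocharacter $\nu$ of $\wh T$. Then $\nu$ acts on $\CT_{P'}\mc G$ with weights at most $\langle\nu,\chi\rangle$ (Lemma 11.1.5).
\end{enumerate}

\section{Logarithmic forms}

From here to the end of Part \ref{p:Lie} we work over $\C$.

\subsection{Consequences of Hodge theory}
A \emph{log pair} $(X,D)$ is a smooth quasi-projective variety of pure dimension with a simple normal crossing divisor. Put $X^\circ=X\setminus D$. All local systems on $X^\circ$ will have finite monodromy, so they carry flat Hermitian metrics.

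For such an $\mc L$, let $\mc L_{\ge0}\supset\mc L_{>0}$ be Deligne's extensions of $\mc L\otimes\mc O$ with residue eigenvalues in $[0,1)$ and $(0,1]$. Their sections are those whose norm is locally bounded, respectively tends to $0$ along $D$. We have
\begin{equation}\label{eq:dualext}
(\mc L_{\ge0})^\vee(-D)=(\mc L^\vee)_{>0}.
\end{equation}
We abbreviate $\Omega^i_X(\mc L)=\Omega^i_X(\log D)\otimes\mc L_{>0}$. Sections of this bundle pull back along any map $a\colon X'\to X$ of log pairs with $a^{-1}(X^\circ)=X'^\circ$.

\begin{proposition}\label{prop:Hodge}
Let $f\colon X\to\Sigma$ be a projective map to a smooth quasi-projective variety, and let $f^\circ$ be its restriction to $X^\circ$.
\begin{enumerate}
\item $R^jf_*\Omega^i_X(\mc L)=0$ for $i+j>\dim (X^\circ\times_\Sigma X^\circ)$.
\item If $f^\circ_!\mc L\to f^\circ_*\mc L$ is an isomorphism, then so is $f_*\Omega^i_X(\mc L)\to f_*(\Omega^i_X(\log D)\otimes\mc L_{\ge0})$.
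\item If $\Sigma$ underlies a log pair and $f^\circ$ is an isomorphism onto $\Sigma^\circ$, then the pullback $\Omega^i_\Sigma(\mc L)\to f_*\Omega^i_X(\mc L)$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
After adding Galois conjugates, we may assume that $\mc L$ is defined over $\Q$. We give it Hodge type $(0,0)$. Saito's description of the extensions across $D$ \cite[\S 3.11]{Sai90} and the compatibility of the graded de Rham functor with projective direct images \cite[\S 2.3.7]{Sai88} give
\begin{align*}
\gr^F_{-i}\DR(f^\circ_!\mc L)&\simeq f_*\Omega^i_X(\mc L)[-i],\\
\gr^F_{-i}\DR(f^\circ_*\mc L)&\simeq f_*(\Omega^i_X(\log D)\otimes\mc L_{\ge0})[-i].
\end{align*}
Parts (2) and (3) follow. The resulting isomorphisms are the stated maps, because a map of vector bundles is determined on a dense open set.

Put $l=\dim(X^\circ\times_\Sigma X^\circ)$. The sheaf $R^kf^\circ_!\mc L$ is supported where the fibers of $f^\circ$ have dimension at least $k/2$, and this locus has dimension at most $l-k$. So $f^\circ_!\mc L[l]$ lies in perverse degrees $\le0$. The graded de Rham complex of a mixed Hodge module is connective, which proves (1).
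\end{proof}

\subsection{Torus actions}
A class $\omega$ has weight $w$ if $t^*\omega=t^w\omega$ for $t\in\Gm$.

\begin{lemma}\label{lem:positive}
Let $\Sigma$ be an affine space on which $\Gm$ acts with coordinates of positive weight, and let $y$ be the fixed point. Suppose that $\Gm$ acts on $(X,D,\mc L)$, and that $f\colon X\to\Sigma$ is projective and equivariant with $f^{-1}(y)\subset D$. Then all weights of $H^j(X,\Omega^i_X(\mc L))$ are positive.
\end{lemma}

\begin{proof}
The map $(t,x)\mapsto tf(x)$ extends to $\A^1\times X\to\Sigma$. Take the closure of the graph of the action $\Gm\times X\to X$ in $(\A^1\times X)\times_\Sigma X$. Resolve it without changing $\Gm\times X$, so as to obtain a log pair $(X',D')$ with $X'^\circ=\Gm\times X^\circ$. The first projection $X'\to\A^1\times X$ is projective and birational. The second projection $a$ extends the action map. It sends $D'$ into $D$, since the fiber over $t=0$ maps to $f^{-1}(y)$.

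By equivariance, $a^*\mc L\cong\mathrm{pr}_X^*\mc L$. Pullback along $a$ and Proposition \ref{prop:Hodge}(3) give
\[
H^j(X,\Omega^i_X(\mc L))\to H^j(\A^1\times X,\Omega^i_{\A^1\times X}(\mathrm{pr}_X^*\mc L))\to t\,\C[t]\otimes H^j(X,\Omega^i_X(\mc L)).
\]
The second map discards the terms involving $dt/t$. The factor $t$ appears because $\{0\}\times X$ is part of the boundary. The composite is the coaction of $\Gm$, so only positive weights occur.
\end{proof}

The next lemma is a logarithmic form of the argument of \cite{CL}.

\begin{lemma}\label{lem:fixed}
Let $\Gm$ act on a log pair $(X,D)$, and let $X_0$ be a component of the fixed locus not contained in $D$. Then $X_0$ is transversal to all strata of $D$, so $(X_0,D_0)$ is a log pair for $D_0=D\cap X_0$. Let $\mc E$ be a vector bundle on $X$. If $H^j(X,\Omega^i_X(\log D)\otimes\mc E)=0$ for all $j>i$, then $H^j(X_0,\Omega^i_{X_0}(\log D_0)\otimes\mc E)=0$ for all $j>i$.
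\end{lemma}

\begin{proof}
Near a point of $X_0$, choose analytic coordinates $z_k$ of weights $w_k$ such that $D$ is a union of coordinate hyperplanes. Then $X_0$ is cut out by the $z_k$ with $w_k\neq0$. None of these defines a component of $D$, which gives the transversality.

Let $\mc K$ be the complex with $\Omega^i_X(\log D)\otimes\mc E$ in degree $-i$, whose differential is contraction with the vector field of the action. By hypothesis $\Gamma(X,\mc K)$ is connective. As $\mc K$ is acyclic off the fixed locus, it is a direct sum of complexes supported on the components of that locus. Near $X_0$ the vector field is $\sum w_kz_k\partial_k$, so restriction of forms
\[
\mc K\to\bigoplus_i\Omega^i_{X_0}(\log D_0)\otimes\mc E[i]
\]
is a quasi-isomorphism there. The target is thus a summand of $\mc K$.
\end{proof}

\subsection{Lefschetz modules}
Let $A=\bigoplus A^i$ be a vector space with a bounded grading and an operator $\sigma$ of degree $2$. We call $A$ \emph{Lefschetz about $m$} if $\sigma^k\colon A^{m-k}\to A^{m+k}$ is bijective for all $k\ge1$. The exterior algebra $\bigwedge\C^{2l}$, with multiplication by a symplectic form, is Lefschetz about $l$.

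\begin{lemma}\label{lem:tensor}
The space $A\otimes\bigwedge\C^{2l}$, with the sum of the two operators, is Lefschetz about $m+l$ if and only if $A$ is Lefschetz about $m$.
\end{lemma}

\begin{proof}
Write $A$ as a direct sum of homogeneous Jordan strings. It is Lefschetz about $m$ exactly when every string is centered at $m$. By the Clebsch--Gordan formula, a tensor product of strings centered at $m'$ and $l$ is a sum of strings centered at $m'+l$.
\end{proof}

\part{Vanishing theorems on Lie algebras}\label{p:Lie}

Fix a graded cuspidal datum over $\C$, with the notation of \S\ref{ss:data}. We identify $\mf i$ and $\mf l$ with their duals by an invariant form $\langle\,,\rangle$.

\section{Cuspidal local systems on nilpotent orbits}\label{s:nilp}

Choose a projective resolution $\pi\colon X\to\overline C\subset\mf l$ that is equivariant for $L$ and for dilations, is an isomorphism over $C$, and makes $(X,D)$ a log pair for $D=X\setminus C$. The bundles $\mc L_{>0}$ and $\mc L_{\ge0}$ are $L$-equivariant. We use three facts.
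\begin{itemize}
\item The local system $\mc L$ is clean, that is, its $!$- and $*$-extensions to $\mf l$ agree \cite[Theorem 23.1]{Lus86}.
\item The Kirillov--Kostant form of $C$ extends to a regular $2$-form $\sigma$ on $X$ \cite[(2.6)]{Bea}. By continuity, $\pi$ is a moment map for $\sigma$.
\item Let $t\in\Gm$ act on $\mf l$ by $t^2$. Then $\mc L$ is $L_\der\times\Gm$-equivariant. Indeed, the stabilizer of $v_0$ is $Z_{L_\der}(v_0)\rtimes\Gm$, whose component group is again $S'$.
\end{itemize}

\subsection{Symplectic symmetry}

\begin{proposition}\label{prop:HL}
Let $\dim C=2c$. For every $k\ge1$, the map
\[
\sigma^k\colon\pi_*\Omega^{c-k}_X(\mc L)\to\pi_*\Omega^{c+k}_X(\mc L)
\]
is an isomorphism in the derived category.
\end{proposition}

\begin{proof}
The union of the supports of the cones is closed, $L$-stable and disjoint from $C$. Suppose that it is nonempty, and choose a point $y$ in it whose orbit has maximal dimension. Complete $y$ to an $\mf{sl}_2$-triple $(y,h,y^-)$ with cocharacter $\gamma$, and let $\Sigma=y+\mf l^{y^-}$ be the Slodowy slice. Recall that $L\times\Sigma\to\mf l$ is smooth, that $t^2\mathrm{Ad}\,\gamma(t)^{-1}$ contracts $\Sigma$ to $y$, and that the other nilpotent elements of $\Sigma$ have orbits of larger dimension; see \cite{GG}. The preimage $X'=\pi^{-1}(\Sigma)$ underlies a log pair of dimension $2m=2c-\dim Ly$. Let $\pi'$ and $\sigma'$ be the restrictions of $\pi$ and $\sigma$ to $X'$. The form $\sigma'$ has weight $2$.

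We first pass to the slice. Put $\mf w=[\mf l,y^-]$, the orthogonal complement of $\mf l^{y^-}$. For $s\in\Sigma$, the form $\omega_s(a,a')=\langle s,[a,a']\rangle$ on $\mf w$ is nondegenerate. This holds at $s=y$ by $\mf{sl}_2$-theory, and then everywhere by contraction. Equivalently, $[\mf w,s]$ is a complement to $\mf l^{y^-}$. The vector fields of $\mf w$ are tangent to $D$, so they give a splitting
\[
T_X(-\log D)|_{X'}=T_{X'}(-\log D)\oplus(\mf w\otimes\mc O_{X'}).
\]
Since $\pi$ is a moment map, the summands are orthogonal for $\sigma$. The restrictions of $\sigma$ to them are $\sigma'$ and, up to sign, $\pi'^*\omega$. The map $\pi$ is transversal to $\Sigma$, so base change gives
\[
\bigoplus_i\pi_*\Omega^i_X(\mc L)\big|_\Sigma\simeq\Big(\bigoplus_i\pi'_*\Omega^i_{X'}(\mc L)\Big)\otimes\bigwedge\mf w^*,
\]
with $\sigma$ acting as $\sigma'\otimes1\pm1\otimes\omega$. Choose symplectic frames for $\omega$ locally on $\Sigma$, and apply Lemma \ref{lem:tensor} to the stalks of the cohomology sheaves. By Nakayama's lemma and the choice of $y$, the cones $\mc Q_k$ of
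\[
\sigma'^k\colon\pi'_*\Omega^{m-k}_{X'}(\mc L)\to\pi'_*\Omega^{m+k}_{X'}(\mc L)\qquad(k\ge1)
\]
are supported at $y$ and are not all zero.

We now show that they are all zero. Put
\[
A^i=\Gamma(\Sigma,\pi'_*\Omega^i_{X'}(\mc L)),\qquad B^i=\Gamma_{\{y\}}(\Sigma,\pi'_*\Omega^i_{X'}(\mc L)).
\]
By Lemma \ref{lem:positive} and Proposition \ref{prop:Hodge}(1),
\begin{equation}\label{eq:A}
A^i\text{ has weights }>0\text{ and lies in degrees }\le2m-i.
\end{equation}
The same holds with $\mc L^\vee$ in place of $\mc L$. The restriction of $\mc L$ to the slice is clean by smooth base change. So Proposition \ref{prop:Hodge}(2) lets us replace $\mc L_{>0}$ by $\mc L_{\ge0}$ in $B^i$. Graded local duality, duality for $\pi'$ and \eqref{eq:dualext} then give
\[
H^j(B^i)_w\cong \big(H^{2m-j}(X',\Omega^{2m-i}_{X'}(\mc L^\vee))_{-w}\big)^*,
\]
where subscripts denote weight spaces. Therefore
\begin{equation}\label{eq:B}
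B^i\text{ has weights }<0\text{ and lies in degrees }\ge2m-i.
\end{equation}

Since $\mc Q_k$ is supported at $y$, its sections and its local cohomology agree. Hence each of its weight spaces $\mc Q_{k,w}$ is the cone of both
\[
A^{m-k}_w\to A^{m+k}_{w+2k}\qquad\text{and}\qquad B^{m-k}_w\to B^{m+k}_{w+2k}.
\]
For $w\le-2k$ it vanishes by \eqref{eq:A}, and for $w\ge0$ it vanishes by \eqref{eq:B}. For $-2k<w<0$ we get
\[
A^{m+k}_{w+2k}\simeq\mc Q_{k,w}\simeq B^{m-k}_w[1].
\]
The left side lies in degrees $\le m-k$ and the right side in degrees $\ge m+k-1$. As $k\ge1$, both vanish. This is a contradiction.
\end{proof}

\subsection{Parabolic induction}
Put
\[
Y=I\times^Q(\mf q\times_{\mf l}X),\qquad Y^\circ=I\times^Q(C+\mf u),\qquad D_Y=Y\setminus Y^\circ.
\]
This is a log pair of dimension $2r=\dim C+2\dim U$, with a projective map to $\mf i$. The equivariant bundle $\mc L_{>0}$ on $X$ induces a vector bundle $\mc E$ on $Y$. Note that $\mc E$ depends on $\chi$ and need not carry a logarithmic connection. We use Lusztig's estimate \cite[Proposition 1.2]{Lus84}:
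\begin{equation}\label{eq:semismall}
\dim (Y^\circ\times_{\mf i}Y^\circ)\le2r.
\end{equation}

\begin{lemma}\label{lem:Nakano}
If the datum is antidominant, then $H^j(Y,\Omega^i_Y(\log D_Y)\otimes\mc E)=0$ for $i+j>2r$.
\end{lemma}

\begin{proof}
We follow the method of \cite{EV}. For a smooth closed subvariety $A\subset I/Q$, let $(Y_A,D_A)$ be its inverse image in $(Y,D_Y)$. We prove the same vanishing for $Y_A$, with the same bound $2r$, by induction on $\dim A$.

Take $N$ and $\theta$ as in the definition of antidominance. Passing to a power, we assume $N\ge2$. By Bertini's theorem, a general section $s$ of $I\times^Q\theta$ cuts out a smooth divisor $B\subset A$, possibly empty. In a local trivialization of $I\to I/Q$, the bundle $\mc E$ is pulled back from $X$ and $s$ is a function. Put
\[
\nabla=\nabla_{\mc L}-\frac1N\frac{ds}{s}.
\]
The group $L_\der U$ acts on $\mc L$ by parallel transport, and $Z$ acts by $\chi$. So changing the trivialization by a map $u$ to $Q$ changes both $\nabla_{\mc L}$ and $\frac1N\frac{ds}s$ by $\frac1Nd\log\theta(u)$. Thus $\nabla$ is a well-defined flat connection on $\mc E|_{Y_A}$, with logarithmic poles along $D_A+Y_B$.

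Let $\mc L'$ be its local system. On a dense Zariski open set it is the product of $\mc L$ and a Kummer local system, so it has finite monodromy. The residues of $\nabla$ have eigenvalues in $(0,1]$ along $D_A$, and equal $-1/N$ along $Y_B$. Hence $\mc L'_{>0}=\mc E(-Y_B)$ for the log pair $(Y_A,D_A+Y_B)$. Restriction of forms gives an exact sequence
\[
0\to\Omega^i_{Y_A}(\mc L')\to\Omega^i_{Y_A}(\log D_A)\otimes\mc E\to\Omega^i_{Y_B}(\log D_B)\otimes\mc E\to0.
\]
The left term has no cohomology in degrees $j>2r-i$, by Proposition \ref{prop:Hodge}(1) for $Y_A\to\mf i$ and \eqref{eq:semismall}. The right term has none by induction.
\end{proof}

\begin{theorem}\label{thm:Y}
If the datum is antidominant, then $H^j(Y,\Omega^i_Y(\log D_Y)\otimes\mc E)=0$ for $j>i$.
\end{theorem}

\begin{proof}
The variety $Y$ is the Hamiltonian reduction of $T^*I\times X$ by $Q$, so it carries a $2$-form $\sigma_Y$. Over an open set $J\subset I/Q$ on which $I\to I/Q$ is trivialized, $Y$ becomes $T^*J\times X$. There $\sigma_Y$ is the sum of the canonical form and $\pm\sigma$, and $\mc E$ is pulled back from $X$. The map $Y\to I\times^Q(\overline C+\mf u)$ becomes $\mathrm{id}\times\pi$.

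By the K\"unneth formula, Proposition \ref{prop:HL} and Lemma \ref{lem:tensor}, the maps
\[
\sigma_Y^k\colon\Omega^{r-k}_Y(\log D_Y)\otimes\mc E\to\Omega^{r+k}_Y(\log D_Y)\otimes\mc E
\]
become isomorphisms after direct image to $I\times^Q(\overline C+\mf u)$. The group in the statement is therefore unchanged if $i$ is replaced by $2r-i$. Now apply Lemma \ref{lem:Nakano}.
\end{proof}

\section{Eisenstein series in the graded setting}\label{s:graded}

\subsection{Square-integrability}
Let $H'=H_L\cap L_\der$. It is a connected reductive group, and $H'\to O=H'/S'$ is a finite covering. Fix an $S'$-invariant Hermitian norm on $E$. The flat metric on $\mc V_E|_O$ gives $\varepsilon\in E$ the norm $|h^{-1}\varepsilon|$ at the point $hv_0$, for $h\in H'$. Define a function on $O$ by the operator norm, $\psi(hv_0)=\|E(h)\|$.

\begin{lemma}\label{lem:L2}
The function $\psi$ is locally square-integrable on $V_L$.
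\end{lemma}

\begin{proof}
Let $K\subset H'$ be a maximal compact subgroup adapted to $T\cap H'$, and let $B\subset V_L$ be a $K$-stable ball centered at $0$. For $v\in V_L$ put
\[
J(v)=\int_{H'}\|E(h)\|^2\,|{\det}_{V_L}h|^2\,1_B(hv)\,dh.
\]
Then $\int_B\psi^2$ is a constant multiple of $J(v_0)$. For $g\in H'$, the substitution $h\mapsto hg$ bounds $J(v_0)$ by a multiple of $J(gv_0)$. As $O$ has full measure, it suffices to show that
\[
\int_BJ(v)\,dv=\int_{H'}\|E(h)\|^2\vol(B\cap hB)\,dh
\]
is finite.

Write $h=k\exp(-\nu)k'$ with $k,k'\in K$ and $\nu\in X_*(T\cap L_\der)_{\mathbb R}$. Up to constants we have
\[
\|E(h)\|^2\le\max_\mu \exp(-2\mu(\nu)),\qquad \vol(B\cap hB)\le \exp\Big(-2\sum_\alpha\alpha(\nu)_+\Big).
\]
The Haar density in these coordinates is $\prod_{\beta>0}\sinh^2\beta(\nu)$, which is at most $\exp(2\sum_\beta\beta(\nu)_+)$. By \eqref{eq:ineq} and homogeneity, the product of the three bounds decays exponentially in $\nu$.
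\end{proof}

Let $t\in\Gm$ act on $X$ and $Y$ by $\iota(t)$ composed with dilation by $t^{-n}$. The fixed locus in $C$ is $C\cap V_L$. It is open in $V_L$, because $V_L\subset\overline C$. So any of its points $v$ satisfies $V_L\subset[\mf l,v]$, hence $V_L=[\mf h_L,v]$, and therefore $C\cap V_L=O$.

The closure $X_0$ of $O$ in $X$ is thus a component of the fixed locus. By Lemma \ref{lem:fixed} it underlies a log pair $(X_0,D_0)$ with $X_0^\circ=O$, and the extensions $\mc L_{>0}$, $\mc L_{\ge0}$ on $X$ restrict to those on $X_0$. The map $\pi_0\colon X_0\to V_L$ is projective and birational.

Let $s$ be a local section of $\mc L_{\ge0}$ on $X_0$, viewed over $O$ as a function with values in $E$. Its flat norm is locally bounded, so its values are locally bounded by a multiple of $\psi$. By Lemma \ref{lem:L2}, the $E$-valued top form $s\,dv$ is locally square-integrable on $X_0$, and is therefore regular. We obtain an $H_L$-equivariant inclusion
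\begin{equation}\label{eq:incl}
\mc L_{\ge0}\subset\pi_0^*\mc V_E\otimes\omega_{X_0/V_L}
\end{equation}
that is the identity over $O$.

The representation $E'=E^*\otimes\det V_L^*$ also satisfies \eqref{eq:ineq}, as one sees by replacing $\nu$ by $-\nu$. The orbit $O$ has an $H_L$-invariant volume form, which identifies the local system of $E'$ with $\mc L^\vee$. So \eqref{eq:incl} holds for $(E',\mc L^\vee)$ as well.

\begin{corollary}\label{cor:bounded}
The sections of $\mc V_E$ over $V_L$ are exactly the sections over $O$ whose flat norm is bounded near every point of $V_L$.
\end{corollary}

\begin{proof}
Bounded sections lie in $\mc V_E$ by \eqref{eq:incl}, since $\pi_{0*}\omega_{X_0/V_L}=\mc O_{V_L}$. Dualizing \eqref{eq:incl} for $E'$ gives $\pi_0^*\mc V_E\subset\mc L_{>0}\otimes\omega_{X_0}(D_0)$, where $\omega_O$ is trivialized by the invariant form. Contraction with a basis of $\Lie H'$ extends this trivialization to a map $\omega_{X_0}(D_0)\to\mc O_{X_0}$. Hence $\pi_0^*\mc V_E\subset\mc L_{>0}$.
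\end{proof}

\subsection{Cuspidal vector bundles as retracts}
Suppose that an affine algebraic group $R$ acts on a log pair $(W,D_W)$. Let $\T^{\log}(W/R)[-1]$ be the total space over $W/R$ of the complex
\[
\Lie R\otimes\mc O_W\to T_W(-\log D_W),
\]
placed in degrees $0$ and $1$. It depends only on the stack $W/R$ and its divisor. Concretely, it is the quotient by $R$ of the derived zero locus of the tautological logarithmic vector field on $\Lie R\times W$. Its structure sheaf is thus a Koszul complex with
\begin{equation}\label{eq:Koszul}
\mc O(\Lie R)\otimes\Omega^i_W(\log D_W)\quad\text{in degree }-i.
\end{equation}
By the adjunction formula, its dualizing complex is the pullback of $\omega_W\otimes\det T_W(-\log D_W)=\mc O(-D_W)$, in degree $0$.

For an $H_L$-equivariant vector bundle $\mc F$ on $X_0$, let $K(\mc F)$ be the direct image of its pullback under the proper map $\T^{\log}(X_0/H_L)[-1]\to\T\V_L[-1]$. The stack $\mf z\times\V_L$ is smooth of dimension $0$, with canonical bundle $\det V_L^*$. Duality for proper maps gives
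\begin{equation}\label{eq:dualK}
\D K(\mc F)\simeq K(\mc F^\vee(-D_0)),\qquad\D\,\mc C_E\simeq\mc C_{E'}.
\end{equation}

\begin{proposition}\label{prop:retract}
The sheaf $\mc C_E$ is a retract of $K(\mc L_{>0})$.
\end{proposition}

\begin{proof}
The group $Z$ acts trivially on $X_0$. So $\T^{\log}(X_0/H_L)[-1]$ contains the closed substack $\mf z\times X_0/H_L$, which maps to $\mf z\times\V_L$. Restriction to this substack, the inclusion \eqref{eq:incl} and the identity $\pi_{0*}\omega_{X_0/V_L}=\mc O_{V_L}$ give a map $K(\mc L_{\ge0})\to\mc C_E$. Apply the same construction to $E'$ and dualize, using \eqref{eq:dualK} and \eqref{eq:dualext}. We obtain maps
\[
\mc C_E\to K(\mc L_{>0})\to K(\mc L_{\ge0})\to\mc C_E.
\]
Over $O$, all the stacks involved equal $\mf z\times BS$ and all three maps are isomorphisms.

The composite is an endomorphism of a sheaf in degree $0$, that is, an $H_L$-equivariant endomorphism of the vector bundle $\mc O\otimes E$ on $\mf z\times V_L$. Its determinant is an invariant function, so it is pulled back from $\mf z$. It is invertible on $\mf z\times O$, hence everywhere.
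\end{proof}

\subsection{Connectivity}

\begin{theorem}\label{thm:graded}
If the datum is antidominant, then $\Eis_Q\mc C_E$ is connective.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:retract}, it suffices to treat $\Eis_QK(\mc L_{>0})$. Put
\[
Y_0=H\times^{H_Q}(V_Q\times_{V_L}X_0),
\]
so that $Y_0/H=\V_Q\times_{\V_L}X_0/H_L$. Let $D_{Y_0}$ be the inverse image of $D_0$. The map $\V_Q\to\V_L$ is smooth, and comparing logarithmic tangent complexes gives
\[
\T^{\log}(Y_0/H)[-1]\simeq\T\V_Q[-1]\times_{\T\V_L[-1]}\T^{\log}(X_0/H_L)[-1].
\]
By base change, $\Eis_QK(\mc L_{>0})$ is the direct image of the pullback of $\mc E|_{Y_0}$ to this stack.

The target $\T\V[-1]$ is the quotient of a derived affine scheme by $H$, so we may test connectivity on the sections over that scheme. By \eqref{eq:Koszul}, these have a finite filtration with graded pieces
\[
\mc O(\mf h)\otimes\Gamma(Y_0,\Omega^i_{Y_0}(\log D_{Y_0})\otimes\mc E)[i].
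\]
Now $Y_0$ is a component of the fixed locus of $\Gm$ on $Y$, lying over the component $H/H_Q$ of the fixed locus in $I/Q$. It is not contained in $D_Y$. The graded pieces are therefore connective, by Theorem \ref{thm:Y} and Lemma \ref{lem:fixed}.
\end{proof}

A graded cuspidal datum descends to $\overline\Q$, and $\Eis_Q\mc C_E$ commutes with field extension. So Theorem \ref{thm:graded} holds over any $\Lambda$.

\part{Sheaves on the stack of \texorpdfstring{$L$}{L}-parameters}\label{p:Par}

\section{Generalized coherent Springer sheaves}

\subsection{Reduction to the graded setting}

\begin{theorem}\label{thm:conn}
An antidominant $\mc S(P,\rho)$ lies in degrees $\le0$, and a dominant one lies in degrees $\ge0$.
\end{theorem}

\begin{proof}
By (R1) and (R3),
\begin{equation}\label{eq:dualS}
\D\mc S(P,\rho)\simeq\mc S(P,\rho^\vee).
\end{equation}
The stack $\Par_G$ is classical with dualizing complex $\mc O$, so $\D$ takes degrees $\le0$ to degrees $\ge0$. It is thus enough to treat the antidominant case. Every nonempty closed substack of $\Par_G$ contains a closed point. By Nakayama's lemma, we need only show that the derived fiber of $\mc S(P,\rho)$ at each semisimple parameter $\lambda$ is connective.

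By base change along $\mathsf p$, this fiber depends only on the completed diagrams in (R2). By (R3), it is a finite direct sum of fibers at the origin of Eisenstein series for the diagrams
\[
\T\V_{\lambda_M}[-1]\leftarrow\T\V_{\lambda_P}[-1]\to\T\V_\lambda[-1],
\]
applied to sheaves $\mc O_{\Lie Z_M}\boxtimes\mc V_{\rho'}$. Fix one summand and take the graded cuspidal datum of (R4). The variety $H_\lambda/H_{\lambda_P}$ is a disjoint union of translates of $H/H_Q$. So the summand is a direct sum of copies of the fiber of $\Eis_Q\mc C_E$ at the origin.

Let $\chi$ be the weight of $\rho$. A positive multiple of the rational character attached to $\chi$ is a $P$-antidominant character $\theta$ of $\wh M$. The line bundle $\wh G\times^{\wh P}\theta$ is globally generated, and so is its restriction to $I/Q\subset\wh G/\wh P$. Thus the datum is antidominant, and Theorem \ref{thm:graded} applies.
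\end{proof}

\begin{corollary}\label{cor:MCM}
If $b$ is basic, then $\mc S(P,\rho)$ is a maximal Cohen--Macaulay sheaf in degree $0$.
\end{corollary}

\begin{proof}
Both $\mc S(P,\rho)$ and $\mc S(P,\rho^\vee)$ are dominant and antidominant, so both lie in degree $0$. By \eqref{eq:dualS}, the sheaves $\mc Ext^i(\mc S(P,\rho),\mc O)$ vanish for $i>0$. On a Gorenstein stack this is the maximal Cohen--Macaulay property.
\end{proof}

In particular, such a sheaf is locally free on the smooth locus of $\Par_G$, and its support is a union of irreducible components.

\subsection{The amplitude at non-basic points}

\begin{proposition}\label{prop:sharp}
For every $\rho$, the complex $\mc S(P,\rho)$ lies in degrees $[-e,d]$. For $k\gg0$, the sheaves $\mc H^{-e}\mc S(P,\rho\otimes\delta^{-k})$ and $\mc H^d\mc S(P,\rho\otimes\delta^k)$ are nonzero.
\end{proposition}

\begin{proof}
Put $\mc Z=\Par_P\times_{\Par_M}(Z_M\times\V_{\lambda_0})$, and let $g\colon\mc Z\to\Par_G$ be the natural proper map. The stack $\mc Z$ is finite and surjective over the support of $\mathsf q^*\wt{\mc V}_\rho$. So it has dimension $e$, and the largest dimension of a fiber of $g$ is $d$.

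Let $\mc V$ be the pullback of $\mc V_\rho$ to $\mc Z$. Twisting by a character of $\wh M$ preserves cuspidality, so $\mc V_{\rho\otimes\delta^k}=\mc V_\rho\otimes\delta^k$ by the uniqueness in (R3). Hence
\[
\mc S(P,\rho\otimes\delta^k)\simeq g_*(\mc V\otimes\delta^k)\qquad(k\in\mathbb Z).
\]
The line bundle $\delta^{-1}$ is $g$-ample, as it comes from the anticanonical bundle of $\wh G/\wh P$.

The stack $Z_M\times\V_{\lambda_0}$ is smooth of dimension $0$, so $\mc Z$ is quasi-smooth of virtual dimension $0$. By depth sensitivity of the Koszul complex, $\mc V$ lies in degrees $[-e,0]$ and $\mc H^{-e}\mc V\ne0$. The first claim follows. For $k\gg0$, Serre's theorems give
\[
\mc H^{-e}\mc S(P,\rho\otimes\delta^{-k})=R^0g_*(\mc H^{-e}\mc V\otimes\delta^{-k})\ne0.
\]
Finally, $\mc H^d\mc S(P,\rho\otimes\delta^k)=R^dg_*(\mc H^0\mc V\otimes\delta^k)$, and the top direct image commutes with base change. Let $\Phi$ be a classical fiber of $g$ of dimension $d$, with dualizing sheaf $\omega_\Phi$. Then $H^d(\Phi,\mc V\otimes\delta^k)$ is dual to $H^0(\Phi,\mc V^\vee\otimes\omega_\Phi\otimes\delta^{-k})$, which is nonzero for $k\gg0$.
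\end{proof}

For $k\gg0$, the twist $\rho\otimes\delta^k$ is dominant and $\rho\otimes\delta^{-k}$ is antidominant. This completes the proof of Theorem \ref{thm:A}.

\begin{example}\label{ex:GL}
Let $G=\GL_n$, let $P$ be a Borel subgroup, and let $\phi$ be trivial. Then $\mc Z$ is the part of $\Par_P$ on which inertia acts trivially. Its fiber over the trivial parameter is the flag variety, so $d=\binom n2$.

Now let $n=3m$, and let $q$ be the cardinality of the residue field. Send Frobenius to $\mathrm{diag}(q^2 1_m,q1_m,1_m)$. Then $\dim V_{\lambda_P}=2m^2$ and $\dim H_{\lambda_P}=3\binom{m+1}2$. The central twists of $\V_{\lambda_P}$ form a one-parameter family of disjoint substacks of $\mc Z$, so
\[
e\ge1+2m^2-3\binom{m+1}2=\binom{m-1}2.
\]
\end{example}

\section{The perverse \texorpdfstring{$t$}{t}-structure}

\subsection{A case of the spectral geometric lemma}
We need to compare the two semiorthogonal decompositions at the same $b$. The argument follows \cite[Proposition 17.1.2]{BMK}, which treats cotangent stacks.

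\begin{lemma}\label{lem:geom}
Let $\chi$ be strictly $P$-dominant. Let $\mc F$ and $\mc G$ be coherent complexes of weight $\chi$ on $\Par_M$, with $\mc G$ basic. Then
\[
\Hom(\Eis_P\mc F,\Eis_{P^\op}\mc G)\simeq\Hom(\mc F,\mc G).
\]
\end{lemma}

\begin{proof}
Choose a $\Gamma_F$-invariant cocharacter $\nu$ of $Z(\wh M)$ defining $\wh P$. Let $R$ be a $\Gamma_F$-stable group with $\wh T\subset R\subset\wh P$, and write $R=(R\cap\wh M)\ltimes U_R$. By (R1), a quasi-coherent complex $\mc A$ on a component of $\Par_R$ is an $R$-equivariant module, so it is graded by $\nu$.

The structure sheaf has $\nu$-weights $\le0$, because $\nu$ contracts $R$ to $R\cap\wh M$. Hence an upper bound on $\nu$-weights is preserved by $*$-pullback between such stacks, and by tensoring with a complex of $\nu$-weights $\le0$. Moreover, $\mc A$ satisfies a given upper bound if and only if its direct image $\Gamma(U_R,\mc A)$ on $\Par_{R\cap\wh M}$ does. One direction follows from the Chevalley--Eilenberg complex. For the other, write $\mc A\simeq\Gamma(U_R,\mc O(U_R)\otimes\mc A)$, and filter $\mc O(U_R)$ with graded pieces that are trivial $U_R$-modules of $\nu$-weights $\le0$.

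By base change, $\CT_P\Eis_{P^\op}\mc G$ is computed by $!$-pullback to $\Par_P\times_{\Par_G}\Par_{P^\op}$ followed by direct image. The Bruhat decomposition stratifies this stack by the $\Par_{R_w}$, where $R_w=\wh P\cap w\wh P^\op w^{-1}$ and $w$ runs over $\Gamma_F$-invariant representatives of the $\Gamma_F$-stable double cosets. The normal complex $\mc N_w$ of a stratum is the Weil--Deligne cohomology of $\wh{\mf g}/(\wh{\mf p}+w\wh{\mf p}^\op)$, so it has negative $\nu$-weights.

Filter by strata and their infinitesimal neighborhoods, as in \cite[\S 3.6]{HM}; see also \cite[Ch.~9, \S 5]{GR}. We get an exhaustive filtration of $\CT_P\Eis_{P^\op}\mc G$ with graded pieces
\begin{equation}\label{eq:pieces}
g_{w*}(\Sym^k\mc N_w\otimes f_w^!r_w^!\mc G_w),\qquad k\ge0.
\end{equation}
Here $\mc G_w$ is the conjugate of $\mc G$, the group $\wh M_w$ is $w\wh Mw^{-1}$, and the maps are
\[
\Par_M\xleftarrow{g_w}\Par_{R_w}\xrightarrow{f_w}\Par_{\wh P\cap\wh M_w}\xrightarrow{r_w}\Par_{\wh M_w}.
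\]
Each piece is bounded below, so it may be computed in $\QCoh$. The stratum for $w=1$ is open and equal to $\Par_M$, and it contributes $\mc G$.

Consider another stratum. By (R7) and the second paragraph, $r_w^!\mc G_w$ has $\nu$-weights at most $\langle\nu,w\chi\rangle$. The map $f_w$ comes from a surjection of groups, so it is quasi-smooth, and $f_w^!\simeq f_w^*$ by (R1). Direct image from $\Par_{R_w\cap\wh M}$ to $\Par_M$ preserves $\nu$-weights, as $\nu$ is central in $\wh M$. So \eqref{eq:pieces} has $\nu$-weights at most $\langle\nu,w\chi\rangle$.

Both $\nu$ and $\chi$ are dominant, with stabilizer the Weyl group of $\wh M$, and $w$ lies outside that group. Hence $\langle\nu,w\chi\rangle<\langle\nu,\chi\rangle$. The part of $\CT_P\Eis_{P^\op}\mc G$ of weight $\chi$ is therefore $\mc G$, and the lemma follows by adjunction.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $\mc F$ be a coherent complex on $\Par_G$. If $\Hom(\mc S,\mc F)$ is connective for every dominant generalized coherent Springer sheaf $\mc S$, then $\mc F\in\pD^{\le0}$.
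\end{corollary}

\begin{proof}
Take the filtration of $\mc F$ in (R5), with graded pieces $\Eis_{P_b^\op}\mc G_b$. Let $\mc T$ run over the generators of $\Bas_b$ in (R6). By transitivity, $\Eis_{P_b}\mc T$ is a dominant generalized coherent Springer sheaf and $\Eis_{P_b^\op}\mc T$ is an antidominant one. By Lemma \ref{lem:geom} and (R5),
\[
\Hom(\mc T,\mc G_b)\simeq\Hom(\Eis_{P_b}\mc T,\mc F),
\]
which is connective. By (R6), $\Bas_b$ is the derived category of modules over the ordinary $\Lambda$-linear category formed by the $\mc T$. A connective module lies in the subcategory generated under colimits by the representable ones. Hence $\Eis_{P_b^\op}\mc G_b\in\pD^{\le0}$ for every $b$.
\end{proof}

\subsection{Exactness}\label{ss:exact}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Each component of $\Par_G$ is the quotient of an affine scheme by a reductive group. So $\Gamma$ is $t$-exact, and vector bundles generate $\QCoh(\Par_G)^{\le0}$ under colimits. For $\mc S$ coherent and $\mc A$ quasi-coherent we have
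\begin{equation}\label{eq:HomXi}
\Hom(\mc S,\Xi\mc A)\simeq\Gamma(\Par_G,\D\mc S\otimes\mc A),
\end{equation}
since this holds for perfect $\mc A$ and both sides preserve colimits.

If $\mc S$ is a dominant generalized coherent Springer sheaf, then $\D\mc S$ is connective by \eqref{eq:dualS} and Theorem \ref{thm:conn}. So \eqref{eq:HomXi} and Corollary \ref{cor:criterion} show that connective perfect complexes lie in $\pD^{\le0}$. In particular, $\Xi$ is right $t$-exact, and its right adjoint $\Psi$ is left $t$-exact. By Theorem \ref{thm:conn}, the generators of $\pD^{\le0}$ are connective, so $\Psi$ is also right $t$-exact. This proves the first statement.

A perfect complex in degree $0$ lies in $\pD^{\le0}$, as we just saw. It lies in $\pD^{\ge0}$ because the generators of $\pD^{\le0}$ are connective. Conversely, a perverse perfect complex lies in degree $0$, by the exactness of $\Psi$. For a vector bundle $\mc W$, the functor $\Hom(\mc W,-)\simeq\Gamma(\mc W^\vee\otimes\Psi(-))$ is $t$-exact for the perverse $t$-structure. So $\mc W$ is projective in the heart.

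Finally, let $x$ be a smooth point. The map $x$ is affine, so $x_*\Lambda$ is connective and $\Xi x_*\Lambda\in\pD^{\le0}$. Let $\mc S$ be an antidominant generalized coherent Springer sheaf. It is perfect near $x$, so \eqref{eq:HomXi} gives
\[
\Hom(\mc S,\Xi x_*\Lambda)\simeq x^*\D\mc S\simeq(x^*\mc S)^\vee.
\]
This lies in degrees $\ge0$ by Theorem \ref{thm:conn}. Hence $\Xi x_*\Lambda\in\pD^{\ge0}$.
\end{proof}

\end{document}
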